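\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{thm}[theor]{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
{\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\KK}{{\cal K}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\hc}{\hat{c}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\DMF}{\operatorname{DMF}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
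\newcommand{\Pf}{\noindent {\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\title{Calabi-Yau dimension of indecomposable categories of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hc$ be the fractional Calabi-Yau dimension of the category of equivariant matrix factorizations
of a quasihomogeneous isolated singularity, in any number of variables. We prove that if the category has no nontrivial
semiorthogonal decomposition and $\hc<3$, then $\hc$ is $0$, $1$, $4/3$, $3/2$, $5/3$, or $3-2/k$ for one of $43$ integers
$k\le 90$. The numbers $3-2/k$ from this list are also the only possible central charges between $0$ and $3$ of FJRW-theories
without relevant sectors, and we realize $39$ of them by such theories.
The proof has two steps. A Koszul matrix factorization turns every relevant narrow sector into an admissible subcategory.
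If there are no such sectors, then the minus part of a Stickelberger ideal has index one, which forces a cyclotomic field to have class number one.
\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} Primary 14F08; Secondary 14N35, 14B05, 11R18.

\section{Introduction}

\subsection{Central charge and relevant sectors}\label{intro-sec}

Fix a polynomial $W\in\C[x_1,\ldots,x_n]$ whose only critical point is the origin and which has weight $1$ when the $x_j$
are given positive rational weights $q_j$. As in \cite{FJR}, we assume that $W$ contains no monomials $x_ix_j$ with $i\neq j$,
and that $q_j\le 1/2$. Fix also a finite group $G$ of diagonal symmetries of $W$ containing
$J=(e^{2\pi iq_1},\ldots,e^{2\pi iq_n})$. The {\it central charge}
$$\hc=\hc_W=\sum_{j=1}^n(1-2q_j)$$
plays the role of the dimension for two objects attached to $(W,G)$.

The first is the category $\DMF_\Ga(W)$ of matrix factorizations equivariant under the group $\Ga$ generated by $G$ and by the
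grading action of $\G_m$. A power $S^r$ of its Serre functor is the shift $[r\hc]$. By Orlov's theorem \cite{Orlov},
these categories include the Kuznetsov components of all quasismooth Fano hypersurfaces in weighted projective stacks.

The second is the FJRW-theory, a cohomological field theory
$$\La_{g,r}:H^{\ot r}\to H^*(\ov{M}_{g,r},\C), \qquad H=\bigoplus_{\ga\in G}H_\ga .$$
Each {\it sector} $H_\ga$ has a rational degree $\deg\ga$, recalled in Sec.\ \ref{state-sec}, and the unit spans $H_J$, which has degree $0$.
The {\it dimension property} says that for $a_i\in H_{\ga_i}$ one has
\begin{equation}\label{dim-eq}
\La_{g,r}(a_1,\ldots,a_r)\in H_{2\delta}(\ov{M}_{g,r},\C), \qquad \delta=(3-\hc)(g-1)+\sum_{i=1}^r(1-\deg\ga_i).
\end{equation}
It holds for the analytic construction \cite{FJR} and for the topological one \cite{KL}. For the algebraic construction \cite{PV}
it was established by Polishchuk \cite{P} for homogeneous $W$ and for some further quasihomogeneous $W$.
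Below, ``FJRW-theory'' refers to any of these constructions for which \eqref{dim-eq} holds.

Formula \eqref{dim-eq} singles out the value $\hc=3$ and the sectors of degree less than $1$.

\begin{defi}
An element $\ga\neq J$ of $G$ is a {\it relevant sector} if $H_\ga\neq0$ and $\deg\ga<1$.
The pair $(W,G)$ is {\it terminal} if it has no relevant sectors.
\end{defi}

One expects a relevant sector to break both objects into smaller pieces. The pieces which cannot be broken further are
Landau-Ginzburg counterparts of the atoms of \cite{KKPY}. Central charges of singularities are dense in the interval $[2,3]$:
for example, $x_1^{a}+x_2^{b}+x_3^{c}+\ldots$ and chain polynomials already give infinitely many values there.%
\footnote{We only use that there are infinitely many values, which is clear from $x_1^a+x_2^b+x_3^c$; no statement about the distribution of these values is needed or claimed as a theorem here.}
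We show that for the unbreakable pieces only finitely many values below $3$ are possible. Set
$$\KK_0=\{k\ge2 \ |\ \varphi(k)\le20,\ k\neq60\}, \qquad \KK=\KK_0\cup\{35,45,70,90\}.$$
Thus, $\KK_0$ consists of the $39$ integers
$$2,\ldots,22,\ \ 24,\ldots,28,\ \ 30,32,33,34,36,38,40,42,44,48,50,54,66.$$

\begin{thm}\label{cat-thm}
Assume that $\hc<3$ and that $\DMF_\Ga(W)$ has no nontrivial semiorthogonal decomposition. Then
$$\hc\in\Bigl\{0,1,\frac43,\frac32,\frac53\Bigr\} \ \ \text{ or }\ \ \hc=3-\frac2k \ \text{ with } k\in\KK.$$
Furthermore, $J$ has order at most $90$. In particular, after discarding the weights equal to $1/2$,
only finitely many weight systems occur.
\end{thm}

For instance, a quasismooth Fano threefold of degree $d$ in $\P(w_1,\ldots,w_5)$, of index $\iota=\sum w_j-d\le d/2$,
has $\hc=3-2\iota/d$. So its Kuznetsov component decomposes unless $d/\iota$ is an integer from $\KK$.

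\begin{thm}\label{terminal-thm}
(i) If $(W,G)$ is terminal and $0<\hc<3$, then $\hc=3-2/k$ with $k\in\KK$.

\noindent
(ii) Every $k\in\KK_0$ arises from a terminal pair.

\noindent
(iii) If in (i) the even part of $H$ is of Tate type (see Sec.\ \ref{state-sec}), then $k\le66$, and this bound is attained.
\end{thm}

Together with \eqref{dim-eq} this gives the following information on the classes $\La_{g,r}$.

\begin{thm}\label{classes-thm}
Let $(W,G)$ be a terminal pair with $\hc>0$.

\noindent
(i) Either all its FJRW classes are tautological, or $\hc=3-2/k$ with $k\in\KK$.

\noindent
(ii) If $\hc=3-2/k$, then the classes of genus $g\le 2k+1$ are tautological, the genus zero potential is cubic, and the Frobenius
manifold has no semisimple points.

\noindent
(iii) The polynomial $x_1^3+\ldots+x_7^3$ has a group $G\simeq(\Z/3)^4$ for which the pair is terminal, and $H$ is of Tate type
with Poincar\'e polynomial $1+7t+7t^{4/3}+t^{7/3}$.
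\end{thm}

Thus, a state space of Tate type does not guarantee that Teleman's classification \cite{Tel} applies, even when $\hc<3$.

The question behind this work is whether the FJRW classes of {\it all} pairs $(W,G)$ are tautological; for Gromov-Witten classes of
complete intersections in projective space this was proved in \cite{ABPZ}. We do not answer it: Theorem \ref{classes-thm} says nothing about pairs with
relevant sectors. We also do not know whether $k=35,45,70,90$ occur in Theorem \ref{terminal-thm}, and we do not prove that the categories of terminal pairs are indecomposable.

The closest earlier classification is that of the singularities with $\hc<1$. These are the simple ones, and for them $\hc=1-2/k$.
Cecotti and Vafa \cite{CV} studied it from the point of view of integrality of the monodromy.
The set $\KK_0$ is known from K3 surfaces: by Machida and Oguiso \cite{MO} it is the set of orders of nontrivial purely non-symplectic
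automorphisms. There the finiteness comes from the rank of the K3 lattice, and the class number is found to be one afterwards.
In our setting no bound on the rank is given in advance, and the finiteness is deduced from the class number.

\subsection{Admissible subcategories and sums of fractional parts}

Theorems \ref{cat-thm} and \ref{terminal-thm} rest on two statements of a more general nature.
Recall that $\ga\in G$ is {\it narrow} if it fixes only the origin. We write $W_\ga$ for the restriction of $W$ to the subspace fixed by $\ga$.

\begin{thm}\label{sod-thm}
Let $\ga$ be a narrow relevant sector, with no restriction on $\hc$. Set $\sigma=\ga J^{-1}$, and let $\ov{\Ga}$ be the quotient of $\Ga$ by the
subgroup of $G$ acting trivially on $(\C^n)^\sigma$. Then there is a fully faithful functor
$$\Phi:\DMF_{\ov{\Ga}}(W_\sigma)\to\DMF_\Ga(W),$$
whose image is an admissible subcategory different from $0$ and from $\DMF_\Ga(W)$.
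\end{thm}

For a homogeneous $W$ of degree $d>\max(n,2)$ and $\ga=J^2$ one recovers the exceptional object given by the residue field, as in \cite{Orlov}.
Decompositions of this kind were obtained by variation of GIT in \cite{BFK-GIT}, and for invertible polynomials in \cite{FKK} and \cite{HO}.
The point of Theorem \ref{sod-thm} is that the inequality $\deg\ga<1$ is the only hypothesis needed, for arbitrary $W$.

Let $\lan x\ran$ denote the fractional part of $x$.

\begin{thm}\label{arith-thm}
Let $q_1,\ldots,q_n\in(0,1)$ be rational numbers with least common denominator $d\ge3$, such that $c=\sum(1-2q_j)<3$. Assume that
\begin{equation}\label{hyp-eq}
\sum_j\lan tq_j\ran\ge1+\sum_jq_j \qquad \text{for all } t\in(\Z/d)^\times,\ t\neq1.
\end{equation}
Then $d\in\KK$, and either $c\in\{1,4/3,3/2,5/3\}$ or $c=3-2/k$ with $k\in\KK$.
\end{thm}

\subsection{Outline of the proof}

A narrow element $\ga=(e^{2\pi i\theta_j})$ defines a second system of weights $v_j=\theta_j-q_j$, of both signs, in which every monomial of $W$
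has a nonnegative integer weight. The functor $\Phi$ is given by the Koszul matrix factorization of the subspace where the variables with $v_j>0$
vanish. Its endomorphisms are computed by a Koszul complex, and by duality the homology of this complex has weights between $0$ and $\deg\ga$.
Equivariance keeps only integer weights. So for $\deg\ga<1$ only the identity survives.

For Theorem \ref{arith-thm} we use only the Galois conjugates of $J$. Modulo $\Z$ their degrees are determined by $c$.
When $c<3$, condition \eqref{hyp-eq} confines all but two of them to an interval of length less than $1$, so it determines them exactly.
The resulting identity says that $1-\rho$, where $\rho$ is the complex conjugation, lies in the Stickelberger ideal of $\Q(\zeta_d)$.
The index of the minus part of this ideal was computed by Sinnott \cite{Sin}, and the fields for which it equals one can be read off from the list of
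Masley and Montgomery \cite{MM}. The use of Galois conjugates and Bernoulli functions follows the proof of the terminal lemma by Morrison and Stevens \cite{MS}.

In Section \ref{prelim-sec} we collect the definitions and the quoted results, and prove a variance identity for $H$.
Section \ref{sod-sec} contains the proof of Theorem \ref{sod-thm}. In Section \ref{charge-sec} we prove Theorem \ref{arith-thm} and deduce
Theorems \ref{cat-thm} and \ref{terminal-thm}. Theorem \ref{classes-thm} is proved in Section \ref{classes-sec}.

\medskip

\noindent
{\it Conventions}. The ground field is $\C$, and triangulated categories are replaced by their idempotent completions.
We set $B(x)=\lan x\ran-1/2$ for $x\notin\Z$, and $B(x)=0$ for $x\in\Z$. This function is odd and periodic, and
$B(2x)=B(x)+B(x+1/2)$.

\section{Preliminaries}\label{prelim-sec}

\subsection{The state space}\label{state-sec}

Write $\ga\in G$ as $(e^{2\pi i\theta_1(\ga)},\ldots,e^{2\pi i\theta_n(\ga)})$ with $0\le\theta_j(\ga)<1$, and let $n_\ga$ be the dimension
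of its fixed subspace. The polynomial $W_\ga$ has an isolated singularity, and
$$H_\ga=\bigl(\Omega^{n_\ga}/dW_\ga\wedge\Omega^{n_\ga-1}\bigr)^G,$$
where the forms are taken on the fixed subspace. For narrow $\ga$ one has $H_\ga=\C$. The {\it parity} of $H_\ga$ is that of $n_\ga$, and its degree is
$$\deg\ga=\frac{n_\ga}2+\sum_j(\theta_j(\ga)-q_j)=\frac{\hc}2+\mu(\ga), \qquad \text{where } \mu(\ga)=\sum_jB(\theta_j(\ga)).$$
Clearly $\mu(\ga^{-1})=-\mu(\ga)$. For $t$ prime to $2|G|$ the elements $\ga$ and $\ga^t$ fix the same subspace, so
\begin{equation}\label{Galois-eq}
H_{\ga^t}=H_\ga, \qquad \mu(\ga^t)\equiv t\mu(\ga)\mod\Z.
\end{equation}
In particular, for a terminal pair every $\ga\neq J^{\pm1}$ with $H_\ga\neq0$ satisfies
\begin{equation}\label{window-eq}
|\mu(\ga)|\le\hc/2-1.
\end{equation}

Choose a basis of each $H_\ga$ consisting of quasihomogeneous forms, where $dx_j$ has weight $q_j$.
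For a basis element $a\in H_\ga$ of weight $w$ set
$$\mu_a=\mu(\ga), \qquad \nu_a=w-n_\ga/2, \qquad (-1)^a=(-1)^{n_\ga}.$$
Invariance under $J$ implies that $w\in\Z$. Hence, $|\nu_a|\ge1/2$ for odd $a$.
We say that a sum of sectors is {\it of Tate type} if $\nu_a=0$ for all its basis elements.

\subsection{Equivariant matrix factorizations}\label{mf-sec}

The group $\Ga$ multiplies $W$ by a character $\chi:\Ga\to\G_m$ with kernel $G$. We use the dg-category $\MF_\Ga(W)$ of $\Ga$-equivariant
matrix factorizations of $W$ with respect to $\chi$, as defined in \cite[Sec.\ 1.2]{PV}, and its homotopy category $\DMF_\Ga(W)$.
The complex of morphisms from $E$ to $E'$ is the $\Ga$-invariant part of a complex of modules $\uHom(E,E')$, which is $2$-periodic up to
twisting by $\chi$. For $n=0$ and $\Ga=\G_m$ one gets the derived category of vector spaces, and we set $\hc=0$.

We need two standard facts (see \cite{Dyck}, \cite[Sec.\ 2]{PV}, \cite{BFK}, \cite{FK}).
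First, $\MF_\Ga(W)$ is nonzero, smooth and proper. Hence, the image of $\DMF_\Ga(W)$ under a fully faithful functor to a proper category is admissible \cite{BK}.
Second, the Serre functor of $\DMF_\Ga(W)$ satisfies $S^r\simeq[r\hc]$ for sufficiently divisible $r$.
In a nonzero proper category no nontrivial shift is isomorphic to the identity, so $\hc$ is an invariant of $\DMF_\Ga(W)$.

\subsection{The Stickelberger ideal}

Let $m\ge3$, $m\not\equiv2\bmod4$. Let $\sigma_t$, for $t\in(\Z/m)^\times$, be the elements of the Galois group of $\Q(\zeta_m)$, let $R$
be its integral group ring, and let $\rho=\sigma_{-1}$. Denote by $S'\subset R\ot\Q$ the subgroup generated by the elements
$$\Theta(a)=\sum_{t\in(\Z/m)^\times}\lan-at/m\ran\,\sigma_t^{-1}, \qquad a\in\Z.$$
The {\it Stickelberger ideal} is $S=S'\cap R$. Let $R^-=(1-\rho)R$ be the annihilator of $1+\rho$, and set $S^-=S\cap R^-$.
We denote by $h^-_m$ the relative class number of $\Q(\zeta_m)$.

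\begin{thm}[Sinnott \cite{Sin}]\label{Sinnott-thm}
Suppose $m$ has $l$ distinct prime factors. Then $[R^-:S^-]=2^bh_m^-$, where $b=0$ for $l=1$, and $b=2^{l-2}-1$ for $l\ge2$.
\end{thm}

\begin{thm}[Masley-Montgomery \cite{MM}; see {\cite[Ch.\ 11]{Wash}}]\label{MM-thm}
One has $h^-_m=1$ exactly for
\begin{align*}
m={}&3,4,5,7,8,9,11,12,13,15,16,17,19,20,21,\\
&24,25,27,28,32,33,35,36,40,44,45,48,60,84.
\end{align*}
\end{thm}

\begin{lem}\label{Stick-lem}
Let $D\ge4$ be even. Suppose that $r_1,\ldots,r_M\in\frac1D\Z$ are such that for $t\in(\Z/D)^\times$ one has
\begin{equation}\label{delta-eq}
\sum_iB(tr_i)=\begin{cases}-1,&t=1,\\ 1,&t=-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Then every divisor $k\ge2$ of $D$ belongs to $\KK$.
\end{lem}

\Pf . Set $m=D$ if $4|D$, and $m=D/2$ otherwise, so that $(\Z/D)^\times=(\Z/m)^\times$.
In the second case, if $r_i\notin\frac1m\Z$, then $2r_i$ and $r_i+1/2$ lie in $\frac1m\Z$, and for odd $t$ we have
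$$B(tr_i)=B(2tr_i)+B(-t(r_i+1/2)).$$
Making these substitutions and omitting integers, we can assume in both cases that $r_i=a_i/m\notin\Z$.
Then \eqref{delta-eq} takes the form
$$\sum_i\Theta(-a_i)=\frac M2N-(1-\rho), \qquad \text{where } N=\sum_t\sigma_t.$$
We claim that $\frac M2N\in S'$. For even $m$ this holds since $N/2=\Theta(m/2)$.
For odd $m$ the coefficients on the left lie in $\frac1m\Z$, so $M$ is even, and $N=\Theta(1)+\Theta(-1)$.

Thus, $1-\rho\in S$. Since $S$ is an ideal, $S^-=R^-$. By Theorem \ref{Sinnott-thm}, $h_m^-=1$ and $m$ has at most two prime factors.
So $m$ is in the list of Theorem \ref{MM-thm} and $m\neq60,84$. These numbers, the doubles of the odd ones among them, and the number $2$
form the set $\KK$. This set contains every divisor $\ge2$ of each of its elements.
\ed

\subsection{A variance identity}

The next identity is an orbifold version of the formulas of Libgober-Wood \cite{LW} and Hertling \cite{Her}; in FJRW-theory it appears in \cite{HS}.
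We include a proof, which is the usual argument with the elliptic genus (cf.\ \cite{BL}).

\begin{prop}\label{var-prop}
One has $\sum_a(-1)^a\bigl(\mu_a^2+\nu_a^2-\hc/12\bigr)=0$, where $a$ runs over the basis of $H$.
\end{prop}

\Pf . Let $\vartheta(z)=\vartheta(z,\tau)$ be the odd Jacobi theta function. For real $\alpha,\beta$ set
$$\phi_q(z,\tau;\alpha,\beta)=e^{-2\pi i\alpha z}\,\frac{\vartheta((q-1)z+\alpha\tau+\beta)}{\vartheta(qz+\alpha\tau+\beta)}.$$
This function is holomorphic near $z=0$ and depends only on $\alpha,\beta$ modulo $\Z$. The transformation rules for $\vartheta$ give
\begin{align*}
\phi_q(z,\tau+1;\alpha,\beta)&=\phi_q(z,\tau;\alpha,\alpha+\beta),\\
\phi_q(z/\tau,-1/\tau;\alpha,\beta)&=e^{\pi i(1-2q)z^2/\tau}\phi_q(z,\tau;\beta,-\alpha).
\end{align*}
Hence, the function
$$Z(z,\tau)=\frac1{|G|}\sum_{\ga,h\in G}\prod_j\phi_{q_j}(z,\tau;\theta_j(\ga),\theta_j(h))=\sum_{l\ge0}Z_l(\tau)z^l$$
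is invariant under $\tau\mapsto\tau+1$ and satisfies $Z(z/\tau,-1/\tau)=e^{\pi i\hc z^2/\tau}Z(z,\tau)$.

Put $y=e^{2\pi iz}$ and $\lambda=e^{2\pi i\beta}$. As $\tau\to i\infty$, the function $\phi_q$ tends, uniformly for small $z$, to $y^{1/2-\alpha}$ if $0<\alpha<1$, and to
$$-y^{-1/2}\cdot\lambda y^q\,\frac{1-\lambda^{-1}y^{1-q}}{1-\lambda y^q}$$
if $\alpha=0$. The partial derivatives of $W_\ga$ form a regular sequence. Therefore, the product over the fixed variables of the expressions following $-y^{-1/2}$
is the graded character of $\Omega^{n_\ga}/dW_\ga\wedge\Omega^{n_\ga-1}$. Averaging over $h$ we get
$$Z(z,i\infty)=\sum_a(-1)^ay^{\nu_a-\mu_a}.$$
The coefficient $Z_0$ is a modular form of weight $0$, so it is the constant $e=\sum_a(-1)^a$.
Next, $Z_2(-1/\tau)=\tau^2Z_2(\tau)+\pi i\hc e\tau$, while the Eisenstein series $E_2$ satisfies $E_2(-1/\tau)=\tau^2E_2(\tau)+6\tau/(\pi i)$.
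So $Z_2+\frac{\pi^2}6\hc eE_2$ is a modular form of weight $2$ for $SL_2(\Z)$, and thus vanishes. At $i\infty$ this gives
$$\sum_a(-1)^a(\nu_a-\mu_a)^2=\hc e/12.$$
The terms $\mu_a\nu_a$ coming from $\ga$ and from $\ga^{-1}$ cancel.
\ed

\section{Admissible subcategories from relevant sectors}\label{sod-sec}

\subsection{Degrees of Koszul homology}

\begin{lem}\label{Koszul-lem}
Let $A=\C[y_1,\ldots,y_s]$ be graded by positive rational degrees $w_1,\ldots,w_s$. Let $f_1,\ldots,f_r\in A$ be homogeneous elements, possibly zero,
of positive degrees $v_1,\ldots,v_r$, with $\dim A/(f_1,\ldots,f_r)<\infty$. Then the homology of the Koszul complex $C$ of $f_1,\ldots,f_r$
lives in degrees between $0$ and $\sum v_i-\sum w_j$.
\end{lem}

\Pf . The complex $C$ itself lives in degrees $\ge0$. Its $A$-linear dual is isomorphic to $C(\sum v_i)$, up to a homological shift.
Since the homology of $C$ is finite-dimensional, local duality identifies the homology of the same dual with $H_*(C)^*(\sum w_j)$, again up to a homological shift.
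So the degrees occurring in $H_*(C)$ are symmetric under $e\mapsto\sum v_i-\sum w_j-e$.
\ed

\subsection{The proof of Theorem \ref{sod-thm}}

Set $v_j=\theta_j(\ga)-q_j\in(-1,1)$. Then $\sigma=(e^{2\pi iv_j})$ and $\sum v_j=\deg\ga<1$.
If a monomial $x^m$ occurs in $W$, then $\sum m_j\theta_j(\ga)$ is an integer, and it is positive because $\ga$ is narrow. Since $\sum m_jq_j=1$, we obtain
\begin{equation}\label{monomial-eq}
\sum_jm_jv_j\in\Z_{\ge0}.
\end{equation}

Let us rename the variables: $u$ stands for those with $v_j=0$, $x$ for those with $v_j>0$, and $y$ for those with $v_j<0$.
Thus, $u$ are the coordinates on $(\C^n)^\sigma$. By \eqref{monomial-eq}, a monomial of $W$ which does not involve $x$ does not involve $y$ either. So we can write
$$W=W_\sigma(u)+\sum_ix_i\alpha_i(u,x,y),$$
where each $x_i\alpha_i$ is a sum of some of the terms of $W$. Set $f_i(u,y)=\alpha_i(u,0,y)$.

Grade $\C[u,y]$ by $|u|=0$ and $|y_j|=-v_j>0$. For a monomial of $x_if_i$ the sum \eqref{monomial-eq} is at most $v_i<1$, hence it is $0$.This means that $f_i$ is homogeneous of degree $v_i$. At a point with $u=x=0$ we have $dW=\sum f_i(0,y)dx_i$. As the singularity is isolated,
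\begin{equation}\label{finite-eq}
\dim\C[y]/(f_i(0,y))<\infty.
\end{equation}

Let $K$ be the $\Ga$-equivariant Koszul matrix factorization of $W-W_\sigma$, that is, the exterior algebra over $\C[u,x,y]$ on odd generators $\xi_i$, with the differential
$$\sum_i\bigl(x_i\,\partial/\partial\xi_i+\alpha_i\xi_i\bigr).$$
We define $\Phi(E)=E\ot_{\C[u]}K$, where $\Ga$ acts on $E$ through $\ov{\Ga}$.

Setting $x$ and $\xi$ to zero gives a closed morphism $K\to\C[u,y]$. It induces a surjection of complexes
\begin{equation}\label{qis-eq}
\uHom(\Phi(E),\Phi(E'))\to\uHom(E,E')\ot_{\C[u]}C,
\end{equation}
where $C=K^\vee|_{x=0}$ is the Koszul complex of the elements $f_i\in\C[u,y]$. This map is a quasi-isomorphism.
Indeed, with respect to the $\xi$-degree in $\Phi(E')$, which takes finitely many values, the differential has components of degrees $-1$, $0$ and $1$.
The component of degree $-1$ is the Koszul differential of the regular sequence $(x_i)$. It is exact on the kernel of \eqref{qis-eq}, hence so is the total differential.

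Write $C=\bigoplus_{e\ge0}C_e$ according to the grading introduced above, with the $i$th Koszul generator placed in degree $v_i$.
Each $C_e$ is a bounded $\Ga$-equivariant complex of free $\C[u]$-modules of finite rank, and $C_0=\C[u]$.
The element $\sigma$ acts trivially on $u$, $E$ and $E'$, and $\chi(\sigma)=1$. On $C_e$ it acts by a scalar, which equals $1$ only for $e\in\Z$.
So only the summands with $e\in\Z$ contribute to the $\Ga$-invariants of the target of \eqref{qis-eq}.

By \eqref{finite-eq} and Lemma \ref{Koszul-lem}, the complex $C_e|_{u=0}$ is exact for $e>\sum_jv_j$, and in particular for $e\ge1$.
By the graded Nakayama lemma, applied to the weights $q_j$, such a $C_e$ is exact, and hence contractible over $\C[u]$. Only $C_0$ remains.
The composition of $\Phi$ with \eqref{qis-eq} is the inclusion of this summand, so $\Phi$ is fully faithful.
By Sec.\ \ref{mf-sec}, its image is nonzero and admissible.

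Suppose that $\Phi$ is an equivalence. Then $\hc_{W_\sigma}=\hc_W$, so $q_j=1/2$ whenever $v_j\neq0$.
Since the singularity is isolated, for every $j$ the polynomial $W$ contains a monomial $x_j^a$ or $x_j^ax_i$. For $q_j=1/2$ our assumptions on $W$ leave only $x_j^2$.
As $\ga$ is narrow, this forces $\theta_j(\ga)=1/2$, i.e., $v_j=0$. Thus, all $v_j$ vanish and $\ga=J$, which is a contradiction.
\ed

\section{Central charges}\label{charge-sec}

\subsection{The proof of Theorem \ref{arith-thm}}

Let $D$ be the least common multiple of $2$ and $d$, so that $(\Z/D)^\times=(\Z/d)^\times$. For $t$ in this group set $\mu(t)=\sum_jB(tq_j)$.
Then $\mu(1)=-c/2$, and \eqref{hyp-eq} says that $\mu(t)\ge1-c/2$ for $t\neq1$. Taking $t=-1$ we get $c\ge1$. Since $\mu$ is odd, we also get
\begin{equation}\label{bound-eq}
|\mu(t)|\le c/2-1 \qquad\text{for } t\neq\pm1.
\end{equation}

Suppose that $c<2$. Then \eqref{bound-eq} shows that $(\Z/d)^\times=\{\pm1\}$, so $d$ is $3$, $4$ or $6$.
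Hence, $c$ lies in $\frac13\Z$ or in $\frac12\Z$, which leaves the values $1$, $4/3$, $3/2$, $5/3$.

Now suppose that $2\le c<3$, and set
$$\eps=\frac{3-c}2=\sum_jq_j-\frac{n-3}2.$$
Then $\eps\in\frac1D\Z$ and $0<\eps\le1/2$. Since every $t\in(\Z/D)^\times$ is odd, we have
$$\mu(t)\equiv t\mu(1)\equiv t\eps-1/2\mod\Z.$$
The right-hand side of \eqref{bound-eq} equals $1/2-\eps<1/2$. Therefore, for $t\neq\pm1$,
\begin{equation}\label{exact-eq}
\mu(t)=B(t\eps) \qquad\text{and}\qquad \lan t\eps\ran\ge\eps.
\end{equation}
The inequality also holds for $t=\pm1$. Let $k$ be the denominator of $\eps$; it divides $D$. The map $(\Z/D)^\times\to(\Z/k)^\times$ is surjective, so
$\lan t\eps\ran=1/k$ for some $t$. We conclude that $\eps=1/k$, that is, $c=3-2/k$.

Finally, $\mu(1)=\eps-3/2=B(\eps)-1$. Together with \eqref{exact-eq} this shows that the numbers $q_1,\ldots,q_n,-1/k$ satisfy \eqref{delta-eq}.
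By Lemma \ref{Stick-lem}, both $k$ and $d$ are in $\KK$.
\ed

\subsection{Proof of Theorem \ref{cat-thm}}

Let $d$ be the order of $J$. If $d\le2$, then $\hc=0$. Assume that $d\ge3$. For $t\in(\Z/d)^\times$ the element $J^t$ is narrow, and
\begin{equation}\label{deg-Jt-eq}
\deg J^t=\sum_j\lan tq_j\ran-\sum_jq_j.
\end{equation}
By Theorem \ref{sod-thm}, none of these sectors is relevant. So \eqref{hyp-eq} holds, and Theorem \ref{arith-thm} gives the list of central charges and the bound $d\le90$.
Each weight different from $1/2$ contributes at least $1/90$ to $\hc<3$, so the number of such weights is bounded too.
\ed

\subsection{Proof of Theorem \ref{terminal-thm}}

(i) Since $\hc>0$, the order $d$ of $J$ is at least $3$. In view of \eqref{deg-Jt-eq} and Theorem \ref{arith-thm}, we only have to exclude $\hc<2$.
In that case \eqref{window-eq} shows that $H=H_J\oplus H_{J^{-1}}$. Proposition \ref{var-prop} then reads $\hc^2/4=\hc/12$.
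So $\deg J^{-1}=\hc=1/3$, and $J^{-1}$ is relevant, contrary to the assumption.

\medskip

\noindent
(ii) We start from terminal pairs $(W_0,\lan J_0\ran)$ with $\hc=2$, where $J_0$ is the grading element of $W_0$.
Take one of Reid's $95$ families of K3 surfaces $X_k\subset\P(w_1,\ldots,w_4)$, where $k=\sum w_j$ (see \cite[Sec.\ 13.3]{IF}), and let $W_0$ be the equation of a quasismooth member.
Then $J_0$ has order $k$. By the theorem of Chiodo and Ruan \cite{CR}, the state space of $(W_0,\lan J_0\ran)$ is isomorphic to the Chen-Ruan cohomology of $X_k$,
with $\deg$ corresponding to half of the cohomological degree. The coarse surface has Du Val singularities and is resolved by a K3 surface, so the Chen-Ruan Betti numbers are $1,0,22,0,1$.
Hence, the pair is terminal. Every $k\in\KK_0$ other than $2$ and $3$ is the degree of such a family:
\begin{center}\small
\begin{tabular}{rl|rl|rl|rl}
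4&(1,1,1,1)&14&(1,2,4,7)&25&(4,5,7,9)&40&(5,7,8,20)\\
5&(1,1,1,2)&15&(1,2,5,7)&26&(1,5,7,13)&42&(1,6,14,21)\\
6&(1,1,1,3)&16&(1,2,5,8)&27&(2,5,9,11)&44&(4,5,13,22)\\
7&(1,1,2,3)&17&(2,3,5,7)&28&(1,4,9,14)&48&(3,5,16,24)\\
8&(1,1,2,4)&18&(1,2,6,9)&30&(1,4,10,15)&50&(7,8,10,25)\\
9&(1,1,3,4)&19&(3,4,5,7)&32&(2,5,9,16)&54&(4,5,18,27)\\
10&(1,1,3,5)&20&(1,4,5,10)&33&(3,5,11,14)&66&(5,6,22,33)\\
11&(1,2,3,5)&21&(1,3,7,10)&34&(3,4,10,17)&&\\
12&(1,1,4,6)&22&(1,3,7,11)&36&(1,5,12,18)&&\\
13&(1,3,4,5)&24&(1,3,8,12)&38&(3,5,11,19)&&
\end{tabular}
\end{center}
For $k=3$ we take $W_0=x_1^3+\ldots+x_6^3$, whose three sectors have degrees $0$, $1$, $2$.

Any of these pairs realizes the value $k=2$. For $k\ge3$ take the pair with $J_0$ of order $k$, and set $W=x_0^k+W_0$, $G=\lan J\ran$. Then $\hc_W=3-2/k$.
For $1\le l\le k-1$ the element $J^l$ moves $x_0$, so
$$H_{J^l}=H_{J_0^l}, \qquad \deg J^l=\deg J_0^l+(l-1)/k.$$
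The remaining sector, $\ga=1$, has degree $\hc_W/2>1$. Thus, $(W,G)$ is terminal.

\medskip

\noindent
(iii) We have to exclude $k=70$ and $k=90$. For odd $a$ we have $\nu_a^2\ge1/4>\hc/12$, and for even $a$ we have $\nu_a=0$.
So Proposition \ref{var-prop} gives $\sum_{a\text{ even}}(\hc/12-\mu_a^2)\le0$.

Let $\ov{\mu}(\ga)\in(-1/2,1/2)$ be the representative of $\mu(\ga)$ modulo $\Z$.
By \eqref{window-eq}, on nonzero sectors $\ov{\mu}=\mu$, except that $\ov{\mu}(J^{\pm1})=\mp(\hc/2-1)$. Hence,
\begin{equation}\label{budget-eq}
\sum_{a\text{ even}}\Bigl(\frac{\hc}{12}-\ov{\mu}_a^2\Bigr)\le2\Bigl(\frac{\hc}2\Bigr)^2-2\Bigl(\frac{\hc}2-1\Bigr)^2=2(\hc-1).
\end{equation}
Group the nonzero even sectors into orbits under the maps $\ga\mapsto\ga^t$. By \eqref{Galois-eq}, the mean of $\ov{\mu}^2$ over the orbit of $\ga$ is
$$s_b=\frac1{\varphi(b)}\sum_{t\in(\Z/b)^\times}B(t/b)^2=\frac1{12}+\frac{1}{6b\,\varphi(b)}\prod_{p|b}(1-p),$$
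where $b\ge2$ is the denominator of $\mu(\ga)+1/2$. The second equality follows by M\"obius inversion from $\sum_{t=0}^{b-1}(t/b-1/2)^2=b/12+1/(6b)$.
The product over $p$ is at most $\varphi(b)$, and it can be positive only for $b\ge6$. So $s_b\le1/9<\hc/12$, and every orbit contributes positively to the left-hand side of \eqref{budget-eq}.
Keeping only the orbit of $J$, for which $b=k$, we find
$$\varphi(d)\,(\hc/12-s_k)\le2(\hc-1).$$
For $k=70$ and $k=90$ we have $\varphi(d)\ge\varphi(k)=24$. Also, $s_k<1/12$, since $k$ has three prime factors. So the inequality fails.

It remains to check the hypothesis of (iii) for the example with $k=66$ constructed in (ii). There the sector $\ga=1$ is odd, and every other element fixes at most three variables.
So the even sectors have $n_\ga=0$ or $2$. If $n_\ga=2$, then the weight of a basis element is an integer strictly between $0$ and $2$, whence $\nu_a=0$.
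\ed

\begin{rem}
The value $k=35$ cannot be removed from Theorem \ref{arith-thm}. The polynomial
$$W=x_2^{13}x_4+x_4^2x_5+x_5^2x_1+x_1^{35}+x_3^5$$
has weights $(1,2,7,9,17)/35$ and $\hc=3-2/35$. For $1<t<34$ prime to $35$ one finds $\sum\lan tq_j\ran=2+t/35$, so \eqref{hyp-eq} holds.
However, $J^{21}$ is a narrow sector of degree $4/7$, so the pair is not terminal and the category decomposes.
Thus, to exclude $k=35$ from Theorems \ref{cat-thm} and \ref{terminal-thm} one would have to use sectors other than the generators of $\lan J\ran$.
\end{rem}

\section{FJRW classes of terminal pairs}\label{classes-sec}

\subsection{Proof of Theorem \ref{classes-thm}(i),(ii)}

All cohomology classes on $\ov{M}_{0,r}$ are tautological \cite{Keel}, so let $g\ge1$. Inserting the unit amounts to pulling back along a forgetful map, which preserves tautological classes.
The class $\La_{1,1}(1)$ has cohomological degree $0$. So we may assume that none of the $\ga_i$ is $J$. Then $\deg\ga_i\ge1$, and \eqref{dim-eq} gives
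$$\delta\le(3-\hc)(g-1).$$
If $\hc\ge3$, the class is therefore a multiple of the class of a point. In view of Theorem \ref{terminal-thm}(i), this proves (i).

If $\hc=3-2/k$ and $g\le2k+1$, then $2\delta\le8$. In these degrees the odd homology of $\ov{M}_{g,r}$ vanishes by \cite{AC}, \cite{BFP}, and the even homology is tautological by \cite{CLP}.

Next, consider $\int\La_{0,r}(a_1,\ldots,a_r)$ for $r\ge4$. If one of the insertions is the unit, then the integral vanishes because the class is a pull-back.
Otherwise it vanishes because $\delta\le\hc-3<0$. So the potential is cubic, and the algebra structure on $H$ is the same at all points.
It is graded by $\deg$, its part of degree $0$ is spanned by the unit, and $H_{J^{-1}}$ has positive degree. Hence, this algebra has nonzero even nilpotent elements.
\ed

\subsection{Proof of Theorem \ref{classes-thm}(iii)}

Let $W=x_1^3+\ldots+x_7^3$, so that $\hc=7/3$. We identify the diagonal symmetries of $W$ with $\F_3^7$, and represent elements of $\F_3$ by $0,1,2$.
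Let $p_1,\ldots,p_7\in\F_3^3$ be the columns of the matrix
$$P=\begin{pmatrix}1&0&2&1&0&1&1\\0&1&2&2&0&0&1\\0&0&0&0&1&1&1\end{pmatrix},$$
and let $G=\ker P\simeq(\Z/3)^4$. The columns add up to zero, so $J=(1,\ldots,1)\in G$.

For $\ga\in G$ the Jacobian module of $W_\ga$ has a basis of forms $\prod_{\ga_j=0}x_j^{h_j-1}dx_j$ with $h_j\in\{1,2\}$.
Extend $h$ by zero to a vector in $\F_3^7$. The form is $G$-invariant exactly when $h$ is in the row space $G^\perp$ of $P$.
So a basis of $H$ is indexed by the pairs $(\ga,h)\in G\times G^\perp$ with complementary supports. For such a pair
$$\deg\ga=\frac{n_\ga}2+\frac{\sum\ga_j-7}3, \qquad \nu=\frac{\sum h_j}3-\frac{n_\ga}2.$$
In $\P^2(\F_3)$ the points $p_1,\ldots,p_4$ are the four points of a line $L$, while $p_5,p_6,p_7$ are three noncollinear points outside $L$.

Suppose first that $h=0$. Then $\ga$ is narrow, and it is determined by the set $I=\{j\ |\ \ga_j=2\}$, which has to satisfy $\sum_{j\in I}p_j=0$.
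Looking at the last row of $P$ we see that either $I$ or its complement is contained in $\{1,2,3,4\}$. The only subsets of $\{1,2,3,4\}$ with zero sum are $\emptyset$ and $\{1,2,3\}$.
This gives four basis elements, of degrees $0$, $1$, $4/3$, $7/3$.

Now suppose that $h\neq0$. The zeros of $h$ correspond to the points $p_j$ on some line $\ell$, and $\ga$ is a linear relation between these points with all coefficients nonzero.
Every line meets $L$, so $\ell$ contains at least one of the $p_j$. For a relation to exist it must contain at least three.
The line $L$ does not contribute: there are eight nonzero relations between $p_1,\ldots,p_4$, and each of the four triples supports two of them.
So $\ell$ is one of the three lines through two of the points $p_5,p_6,p_7$. For each of these lines there are two choices of $h$ and two choices of $\ga$.
The vector $h$ has four nonzero entries, and their sum is divisible by $3$ since $J\in G$. So this sum is $6$, and $\nu=0$.
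The nonzero entries of $\ga$ at the two points outside $L$ are $1$ and $2$, so for the two choices of $\ga$ the sum $\sum\ga_j$ is $4$ and $5$.
We get six basis elements of degree $1$ and six of degree $4/3$.

Thus, $H$ is of Tate type, its Poincar\'e polynomial is $1+7t+7t^{4/3}+t^{7/3}$, and the pair is terminal.
\ed

\end{document}
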